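\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\GQ}{\mathcal{G}_{\mathbf{Q}}}
\newcommand{\SQ}{\mathcal{S}_{\mathbf{Q}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Gaussian Fluctuations of Rayleigh Product Channels:\\ a Short Proof from One Exact Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Rayleigh product channel describes a MIMO link whose rank is limited by the number of scatterers. Zheng, Wei, Speicher, M\"uller, H\"am\"al\"ainen and Corander showed that its resolvent fluctuation converges to a Gaussian process, so that its capacity is asymptotically Gaussian with an explicit variance. In this paper, a short and self-contained proof of their theorem is given. The limiting Cauchy transform is one root of a cubic equation, and the empirical transform is shown to avoid the other two roots for every channel realization. These roots can therefore be divided out, after which two integrations by parts give an exact recursion for the moments of the fluctuation. The bias, the moment bounds, the Gaussian limit and the covariance are all read from this recursion, for arbitrary ratios of antennas and scatterers.
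\end{abstract}

\section{Introduction}

The capacity of a Multi-Input Multi-Output (MIMO) link depends on how many independent paths connect the two arrays. When all paths run through a limited set of scatterers, the channel matrix factors into a transmit part and a receive part~\cite{Gesbert,Muller}. Without spatial correlation the factors are independent complex Gaussian matrices, and the model is called the Rayleigh product channel. Under slow fading its performance is measured by the outage probability, which requires the distribution of the capacity.

The limiting spectrum and the capacity per antenna are known from~\cite{Silverstein,Muller,Hoydis}. Zheng \emph{et al.} established a Central Limit Theorem (CLT) for the resolvent on a contour around the spectrum~\cite[Prop.~4]{Zheng}, its covariance~\cite[Prop.~2]{Zheng}, and the capacity variance for equal array sizes~\cite[Prop.~3]{Zheng}. They apply the CLT of Bai and Silverstein~\cite{Bai} twice, and obtain the covariance from second order freeness~\cite{CMSS} and annular non-crossing permutations. The capacity CLT was later extended to correlated channels and unequal arrays, first by martingales~\cite{ZYS} and then by integration by parts with the Poincar\'e--Nash inequality~\cite{ZS}. Gaussian calculus was also used for two real square factors in~\cite{GNT}. For centered polynomial statistics, the CLT follows from the biorthogonal structure of the eigenvalue density~\cite{BD,Lambert}. More general products were treated by multivariate Bessel functions~\cite{GS}. For two square factors, the covariance was derived from loop equations and a genus expansion~\cite{DF}.

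We give a direct proof of the full result of~\cite{Zheng}. It includes the centering by the limiting law and the tightness on any contour around the support. The closest earlier proofs are~\cite{ZS,GNT}, which also integrate by parts. There, variance bounds are proved first and are then used to close approximate equations for the means and for the characteristic function. We replace these stages by one exact identity. The step that permits this is Lemma~\ref{lemRoots}, by which the two unwanted roots of the limiting cubic can be divided out for \emph{every} realization. The proof needs no earlier CLT, eigenvalue density, combinatorial enumeration, martingale, Poincar\'e inequality or stability analysis. From random matrix theory we quote only the limiting law, which is needed to state the theorem, and a crude bound on the norm of a Gaussian matrix.

Several ideas are borrowed. Division by the second root of the semicircle quadratic is classical, see e.g.~\cite{GT}. Recursions for resolvent moments appear in~\cite{KKP,HK}. Excluding outliers by a bias estimate is the method of~\cite{HT}, and we pass to smooth test functions by the formula of~\cite{HS}. The limit formulas are known, also for unequal arrays~\cite{ZS}; our contribution is the proof.

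Section~\ref{secModel} fixes the model, and Section~\ref{secStat} states the covariance and the capacity statistics. Section~\ref{secId} contains the core of the argument. The CLT and the outage probability follow in Section~\ref{secCLT}, and Section~\ref{secConc} concludes. The Appendices evaluate the capacity integrals and carry the convergence across the real axis.

\emph{Notations.} Matrices are written in bold, with adjoint $(\cdot)^\dag$, trace $\Tr$ and operator norm $\|\cdot\|$. The matrix $\mb{E}_{ij}$ has a one at $(i,j)$ and zeros elsewhere. The imaginary unit is $\imath$, the open upper half-plane is $\Cx^+$, and derivatives in complex matrix entries are Wirtinger derivatives. For a random variable, $\|\xi\|_n=(\E|\xi|^n)^{1/n}$. The positive constants $c,C$ may change between lines and do not depend on the matrix size.

\section{Rayleigh Product Channels and Their Capacity}\label{secModel}

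\subsection{Channel Model}

With $T$ transmit antennas, $S$ scatterers and $R$ receive antennas, let
\[
\Hm=\X\Y,\qquad \Q=\Hm\Hm^\dag .
\]
Here $\X$ is $R\times S$ with $\mc{CN}(0,1/R)$ entries, $\Y$ is $S\times T$ with $\mc{CN}(0,1/S)$ entries, and all entries are independent. As in~\cite{Zheng}, limits are taken as $R\to\infty$ with $\rho=S/R$ and $\zeta=T/S$ fixed. We abbreviate
\[
\tau=T/R=\rho\zeta,\qquad \nu=1+\rho+\tau,\qquad N=1+\|\X\|+\|\Y\| .
\]
By the standard net bound~\cite[Th.~4.4.5]{Vershynin}, there is $t_0=t_0(\rho,\zeta)$ such that
\begin{equation}\label{eqNorm}
\Pr\{N>t\}\le e^{-cRt^2},\qquad t\ge t_0 .
\end{equation}
In particular, each moment of $N$ is bounded uniformly in $R$. Note that $\|\Q\|\le N^4$.

\subsection{Channel Capacity and Outage}

At signal-to-noise ratio $\gamma>0$ and with uniform power allocation, the capacity is
\[
\mc{I}=\log\det(\mb{I}_R+\gamma\Q)=\Tr\varphi(\Q),\qquad \varphi(x)=\log(1+\gamma x).
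\]
The outage probability at rate $r$ is $P_{\mathrm{out}}(r)=\Pr\{\mc{I}\le r\}$.

\section{Cauchy Transforms and Capacity Statistics}\label{secStat}

We first recall the limiting spectrum, and then express all second order quantities through one function $m(z)$.

\subsection{First Order Cauchy Transform}

The empirical eigenvalue distribution of $\Q$ converges almost surely to a deterministic law $F_\Q$~\cite{Silverstein}. By~\eqref{eqNorm}, its support $\SQ$ lies in $[0,t_0^4]$. For $z\in\Cx\setminus\SQ$, put
\[
\GQ(z)=\int\frac{\dd F_\Q(\lambda)}{z-\lambda},\qquad
m(z)=z\GQ(z)-1=\int\frac{\lambda\,\dd F_\Q(\lambda)}{z-\lambda}.
\]
In terms of $m$, M\"uller's cubic equation~\cite{Muller} for $\GQ$ reads
\begin{equation}\label{eqCubic}
p(m)=\rho z m,\qquad\text{where}\quad p(t)=(1+t)(\rho+t)(\tau+t).
\end{equation}
Since $p(0)>0$, the function $m$ has no zero. With $\K(z)=(z\mb{I}_R-\Q)^{-1}$, the object of study is
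\[
G_R(z)=\Tr\K(z)-R\,\GQ(z).
\]

\subsection{Second Order Cauchy Transform and Capacity Variance}

Let $a=m(z)$ and $b=m(w)$. Subtracting $\rho w=p(b)/b$ from $\rho z=p(a)/a$ gives
\begin{equation}\label{eqDelta}
(z-w)\,ab=\tau(b-a)\,\Delta(a,b),\qquad
\Delta(a,b)=1-\frac{ab(\nu+a+b)}{\rho\tau}.
\end{equation}
Thus $\Delta(a,b)\ne0$ for $z\neq w$. Letting $w\to z$ gives $a^2=-\tau m'(z)\Delta(a,a)$, so $\Delta(a,a)\neq0$ too. The kernel
\begin{equation}\label{eqKernel}
\GQ(z,w)=-\partial_z\partial_w\log\Delta\big(m(z),m(w)\big)
=\frac{m'(z)m'(w)}{(m(z)-m(w))^2}-\frac1{(z-w)^2}
\end{equation}
is therefore analytic on $(\Cx\setminus\SQ)^2$. The second form follows from~\eqref{eqDelta}.

\begin{proposition}\label{propOff}
There is an integer $k\ge1$ such that, for all $M>0$, $n\ge1$ and non-real $z$ with $|z|\le M$,
\begin{equation}\label{eqBounds}
|\E\, G_R(z)|\le \frac{C}{R\,|\im z|^{k}},\qquad
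\|G_R(z)\|_n\le \frac{C}{|\im z|^{k}},
\end{equation}
where $C=C(M,n,\rho,\zeta)$. On $\Cx\setminus\Rl$, the finite-dimensional distributions of $G_R$ and their moments converge to those of a centered Gaussian process $G_\infty$ with $G_\infty(\bar z)=\overline{G_\infty(z)}$ and $\E[G_\infty(z)G_\infty(w)]=\GQ(z,w)$.
\end{proposition}
\begin{proof}
See Section~\ref{secId}.
\end{proof}

The kernel~\eqref{eqKernel} is the second order Cauchy transform of~\cite[Prop.~2]{Zheng}. Indeed, the terms given there add up to the last expression in~\eqref{eqKernel} with $m$ replaced by $g=\mc{G}_{\mb{P}}(1/\GQ)$. Here $\mc{G}_{\mb{P}}$ is the Mar\v{c}enko--Pastur Cauchy transform, whose inverse near $t=0$ is $1/t+\zeta/(1-t)$. At $t=m/(\tau+m)$ this inverse equals $(\rho+m)(\tau+m)/(\rho m)$, which is $1/\GQ$ by~\eqref{eqCubic}. Hence $g=m/(\tau+m)$ near infinity, and everywhere by continuation. A M\"obius transformation of $m$ does not change the last expression in~\eqref{eqKernel}.

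Let $\mc{C}$ be a positively oriented contour around $J=[0,\max\SQ]$ that stays to the right of $z_0=-1/\gamma$. Define
\begin{equation}\label{eqMuSigma}
\mu_{\mc{I}}=R\int\varphi\,\dd F_\Q,\qquad
\sigma_{\mc{I}}^2=\frac1{(2\pi\imath)^2}\oint_{\mc{C}}\oint_{\mc{C}}\varphi(z)\varphi(w)\,\GQ(z,w)\,\dd z\,\dd w .
\end{equation}
Section~\ref{secCLT} shows that these are the asymptotic mean and variance of $\mc{I}$. Both have closed forms.

\begin{proposition}\label{propVar}
Let $m_0$ be the unique root of $\gamma p(t)+\rho t=0$ in $(-\min(1,\rho,\tau),0)$. Then
\begin{align}
\frac{\mu_{\mc{I}}}{R}&=2m_0-\log(1+m_0)-\rho\log\Big(1+\frac{m_0}{\rho}\Big)-\tau\log\Big(1+\frac{m_0}{\tau}\Big),\label{eqMean}\\
\sigma_{\mc{I}}^2&=-\log\Big(1-\frac{m_0^2(\nu+2m_0)}{\rho\tau}\Big)>0.\label{eqVar}
\end{align}
If $R=T$, then $\omega=m_0/(1+m_0)$ is the unique negative root of $t^3-2t^2+(1-\gamma+\gamma\zeta)t+\gamma$, and
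\begin{equation}\label{eqVarEq}
\sigma_{\mc{I}}^2=\log\frac{\gamma(\omega-1)^2}{\gamma-\omega^2(2\omega-2)},
\end{equation}
which is the formula of~\cite[Prop.~3]{Zheng}.
\end{proposition}
\begin{proof}
See Appendix~\ref{appVar}.
\end{proof}

\section{An Exact Identity for the Resolvent Fluctuation}\label{secId}

Here we prove Proposition~\ref{propOff}. Fix a non-real $z$, which is understood whenever an argument is omitted. Only two normalized traces are needed:
\[
u(z)=\frac1R\Tr\Q\K(z)=\frac zR\Tr\K(z)-1,\qquad v(z)=\frac1S\Tr\X^\dag\K(z)\X .
\]
Note that $G_R=R(u-m)/z$. By~\eqref{eqCubic}, there is a monic quadratic $q$, depending on $z$, such that
\begin{equation}\label{eqFactor}
p(t)-\rho zt=(t-m)\,q(t).
\end{equation}

\subsection{The Two Other Roots}

\begin{lemma}\label{lemRoots}
If $|z|\le M$, then $|q(u)|\ge c\,|\im z|^3$ for every realization, with $c=c(M,\rho,\zeta)$.
\end{lemma}
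\begin{proof}
By conjugation, assume $z\in\Cx^+$. The cubic~\eqref{eqFactor} has no real root, since $p(0)\ne0$ and $z$ is not real. It has no root of the form $t=-1-rz$ with $r>0$ either. Such a $t$ would be a non-real zero of the real quadratic $r(\rho+t)(\tau+t)+\rho t$. But this quadratic is negative at $t=-\rho$, so its zeros are real. Every root therefore lies in one of the disjoint open regions
\[
\mc{A}_1=\Big\{\im t<0,\ \im\frac{1+t}{z}<0\Big\},\quad
\mc{A}_2=\{\im t>0\},\quad
\mc{A}_3=\Big\{\im t<0,\ \im\frac{1+t}{z}>0\Big\}.
\]
By continuity, the number of roots in each region is the same for all $z\in\Cx^+$. As $z=\imath y\to\imath\infty$, the roots are asymptotic to $\tau/z$, $e^{\imath\pi/4}\sqrt{\rho y}$ and $-e^{\imath\pi/4}\sqrt{\rho y}$, and lie in $\mc{A}_1$, $\mc{A}_2$ and $\mc{A}_3$, respectively. So each $\mc{A}_j$ contains exactly one root $m_j(z)$, which is simple and hence analytic in $z$.

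Both $t=u$ and $t=m$ are averages of $\lambda/(z-\lambda)$ over $\lambda\ge0$. They thus satisfy $\im t\le0$ and $\im((1+t)/z)<0$. It follows that $m=m_1$, and that
\[
|q(u)|=|z|\,|m_2-u|\,\Big|\frac{1+m_3}{z}-\frac{1+u}{z}\Big|\ \ge\ \im z\cdot\im m_2\cdot\im\frac{1+m_3}{z}.
\]
The last two factors are positive harmonic functions on $\Cx^+$. By Harnack's inequality, any such function satisfies $h(z)\ge h(\imath)\im z/|z+\imath|^2$.
\end{proof}

\subsection{Two Integrations by Parts}

Define the random variables
\[
\varepsilon_1=u-(\tau+u)v,\qquad \varepsilon_2=v-\frac{(1+u)(\rho+u)}{\rho z},
\]
and the first order differential operators
\[
D_1=\frac1S\sum_{i,j}(\X^\dag\K\Hm)_{ij}\frac{\partial}{\partial Y_{ij}},\qquad
D_2=\frac1S\sum_{i,j}(\K\X)_{ij}\frac{\partial}{\partial X_{ij}} .
\]

\begin{lemma}\label{lemIBP}
Let $F(\X,\Y)$ be smooth, and let $F$ and its first derivatives grow at most polynomially. Then
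\[
R\,\E[\varepsilon_\ell F]=\E[D_\ell F],\qquad \ell=1,2.
\]
\end{lemma}
\begin{proof}
We use $\E[\bar\xi\,\Phi]=s\,\E[\partial\Phi/\partial\xi]$ for $\xi\sim\mc{CN}(0,s)$, together with $\Tr\Hm^\dag\K\Hm=Ru$.

First, $Ru=\sum\overline{Y_{ij}}\,(\X^\dag\K\X\Y)_{ij}$ and $\partial\K/\partial Y_{ij}=\K\X\mb{E}_{ij}\Hm^\dag\K$. Hence
\[
\frac1S\sum_{i,j}\frac{\partial(\X^\dag\K\X\Y)_{ij}}{\partial Y_{ij}}
=\frac1S\sum_{i,j}(\X^\dag\K\X)_{ii}\big(1+(\Hm^\dag\K\Hm)_{jj}\big)=Rv(\tau+u),
\]
and integration by parts gives $\E[RuF]=\E[Rv(\tau+u)F]+\E[D_1F]$.

Second, $Sv=\sum\overline{X_{ij}}\,(\K\X)_{ij}$ and $\partial\K/\partial X_{ij}=\K\mb{E}_{ij}\Y\Hm^\dag\K$. Hence
\[
\frac1R\sum_{i,j}\frac{\partial(\K\X)_{ij}}{\partial X_{ij}}
=\frac1R\sum_{i,j}K_{ii}\big(1+(\Y\Hm^\dag\K\X)_{jj}\big)=\frac{R(1+u)(\rho+u)}{z},
\]
and so $\E[SvF]=\E[R(1+u)(\rho+u)F/z]+\rho\,\E[D_2F]$. Now divide by $\rho$.
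\end{proof}

The trace $v$ cancels from the combination
\[
\varepsilon_1+(\tau+u)\varepsilon_2=u-\frac{p(u)}{\rho z}=-\frac{(u-m)\,q(u)}{\rho z}.
\]
Lemma~\ref{lemRoots} allows us to divide by $q(u)$, which gives the exact identity
\begin{equation}\label{eqExact}
G_R(z)=R\,(h_1\varepsilon_1+h_2\varepsilon_2),\qquad h_1=-\frac{\rho}{q(u)},\quad h_2=(\tau+u)h_1 .
\end{equation}
For non-real $w_1,\dots,w_n$, apply Lemma~\ref{lemIBP} to $F=h_\ell\prod_jG_R(w_j)$ and sum over $\ell$. By the product rule,
\begin{equation}\label{eqRec}
\E\Big[G_R(z)\prod_{j=1}^nG_R(w_j)\Big]
=\sum_{j=1}^n\E\Big[\Gamma_R(z,w_j)\prod_{i\ne j}G_R(w_i)\Big]
+\frac1R\,\E\Big[B_R(z)\prod_{j=1}^nG_R(w_j)\Big],
\end{equation}
where
\[
\Gamma_R(z,w)=(h_1D_1+h_2D_2)\Tr\K(w),\qquad B_R(z)=R\,(D_1h_1+D_2h_2).
\]

\subsection{Bias and Moment Bounds}

For non-real $z,w$ of modulus at most $M$, let $\eta=\min(|\im z|,|\im w|)$. Call a scalar or matrix \emph{tame} if, for every realization, its norm is at most $C(N/\eta)^k$, with an absolute $k$ and $C=C(M,\rho,\zeta)$. Sums, products and normalized traces of tame quantities are tame. The quantities $\X,\Y,\K(z),\K(w),u,v,m$ and $1/z$ are tame, and so is $1/q(u)$ by Lemma~\ref{lemRoots}.

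Acting entrywise, $D_1$ sends $\Y$ to $\X^\dag\K\Hm/S$ and $D_2$ sends $\X$ to $\K\X/S$. Each annihilates the other three of $\X,\X^\dag,\Y,\Y^\dag$. Therefore
\begin{equation}\label{eqDQ}
D_1\Q=\frac1S\X\X^\dag\K\Q,\qquad D_2\Q=\frac1S\K\Q,\qquad D_\ell\K(w)=\K(w)(D_\ell\Q)\K(w).
\end{equation}
It follows that $RD_\ell u(w)$ and $RD_\ell v(w)$ are tame. Since $q'(u)=2u+\nu+m$, both $\Gamma_R$ and $B_R$ are tame. By~\eqref{eqNorm}, each of their $L^n$ norms is at most $C\eta^{-k}$.

The case $n=0$ of~\eqref{eqRec} is $\E\,G_R=\E B_R/R$, which gives the first bound in~\eqref{eqBounds}. Next choose the $w_j\in\{z,\bar z\}$ so that the left side of~\eqref{eqRec} is $x^{2n}$, where $x=\|G_R(z)\|_{2n}\le2R/\eta$. H\"older's inequality gives
\[
x^{2n}\le C\eta^{-k}\big(x^{2n-2}+x^{2n-1}\big).
\]
Hence $x\le\max(1,2C\eta^{-k})$, which gives the second bound.

\subsection{Covariance and Gaussian Limit}

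By~\eqref{eqBounds}, $u\to m$ in $L^2$. Lemma~\ref{lemIBP} with $F=\varepsilon_2(\bar z)=\overline{\varepsilon_2(z)}$ gives $\E|\varepsilon_2|^2=O(R^{-2})$. As $|u|\le1+|z|/|\im z|$, we get
\begin{equation}\label{eqLLN}
u\to m,\qquad \rho zv\to(1+m)(\rho+m)\qquad\text{in }L^2,
\end{equation}
uniformly on compact subsets of $\Cx\setminus\Rl$.

From~\eqref{eqDQ} and the resolvent identity
\[
\K(z)\Q\K(w)^2=\partial_w\,\frac{z\K(z)-w\K(w)}{z-w},
\]
we obtain
\[
\Gamma_R(z,w)=-\frac1{q(u(z))}\,\partial_w\,
\frac{\rho zv(z)-\rho wv(w)+(\tau+u(z))\,(u(z)-u(w))}{z-w}.
\]
The last fraction is analytic in $w\in\Cx\setminus\Rl$, its singularity at $w=z$ being removable. Write $a=m(z)$ and $b=m(w)$. By~\eqref{eqLLN} and~\eqref{eqDelta}, the fraction converges in $L^1$, locally uniformly in $w\ne z$, to
\[
\frac{(a-b)(\nu+2a+b)}{z-w}=-\frac{ab(\nu+2a+b)}{\tau\Delta(a,b)}=\rho a\,\partial_a\log\Delta(a,b).
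\]
Cauchy's formula on a small circle avoiding $z$ shows that its $w$-derivative converges at every non-real $w$, including $w=z$. Moreover, $q(u)\to q(a)=p'(a)-\rho z$, and differentiating~\eqref{eqCubic} gives $q(a)\,m'(z)=\rho a$. Thus
\[
\Gamma_R(z,w)\ \longrightarrow\ -m'(z)\,\partial_w\partial_a\log\Delta(a,b)=\GQ(z,w)
\]
in probability. The convergence also holds in $L^2$, because all moments of $\Gamma_R$ are bounded.

By~\eqref{eqBounds}, the recursion~\eqref{eqRec} now becomes
\[
\E\Big[G_R(z)\prod_{j=1}^nG_R(w_j)\Big]=\sum_{j=1}^n\GQ(z,w_j)\,\E\Big[\prod_{i\ne j}G_R(w_i)\Big]+o(1).
\]
By induction, each joint moment converges to the sum over pairings of products of $\GQ(\cdot,\cdot)$, which is Wick's formula. Since $G_R(\bar z)=\overline{G_R(z)}$, this covers all joint moments of the real and imaginary parts. Gaussian laws are determined by their moments, so Proposition~\ref{propOff} is proved.\hfill$\square$

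\section{Limiting Distribution of the Capacity}\label{secCLT}

A contour around the spectrum meets the real axis. The bounds~\eqref{eqBounds} suffice to extend the convergence to such points, and from there to the capacity.

\subsection{Central Limit Theorem for the Resolvent}

Taking $\mc{Z}$ below to be a contour enclosing $\SQ$ gives~\cite[Prop.~4]{Zheng}. On the event that an eigenvalue lies in $\mc{Z}$, we read $G_R$ as the zero function. By the first assertion, this convention does not affect the limit.

\begin{proposition}\label{propCLT}
Any fixed neighborhood of $\SQ$ contains all eigenvalues of $\Q$ with probability $1-O(1/R)$. For every compact $\mc{Z}\subset\Cx\setminus\SQ$, the sequence $G_R$ is tight in the space $C(\mc{Z})$ of continuous functions. It converges weakly to a centered Gaussian process $G_\infty$ with
\[
\E[G_\infty(z)G_\infty(w)]=\GQ(z,w),\qquad \E\big[G_\infty(z)\overline{G_\infty(w)}\big]=\GQ(z,\bar w).
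\]
\end{proposition}
\begin{proof}
See Appendix~\ref{appCLT}.
\end{proof}

\subsection{Linear Spectral Statistics and Outage Probability}

Write $L_R(f)=\Tr f(\Q)-R\int f\,\dd F_\Q$.

\begin{corollary}\label{corLSS}
Let $f$ be real, smooth and polynomially bounded on $[0,\infty)$, and analytic in a complex neighborhood of $\SQ$. Then $L_R(f)$ converges, in distribution and with all moments, to a centered Gaussian variable. Its variance is the double integral in~\eqref{eqMuSigma}, with $\varphi$ replaced by $f$ and $\mc{C}$ by a cycle surrounding $\SQ$ within that neighborhood.
\end{corollary}
\begin{proof}
See Appendix~\ref{appCLT}.
\end{proof}

For polynomials, Corollary~\ref{corLSS} shows that $\Q$ has a second order limiting distribution in the sense of~\cite{CMSS}, with Cauchy transform~\eqref{eqKernel}. For $f=\varphi$ it gives
\[
\E[\mc{I}]-\mu_{\mc{I}}\to0,\qquad \mathrm{Var}(\mc{I})\to\sigma_{\mc{I}}^2,\qquad
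\mc{I}-\mu_{\mc{I}}\Rightarrow\mc{N}(0,\sigma_{\mc{I}}^2).
\]
The limiting distribution function is continuous. Hence, uniformly in the rate $r$,
\[
P_{\mathrm{out}}(r)=\frac12\Big(1+\mathrm{erf}\Big(\frac{r-\mu_{\mc{I}}}{\sqrt2\,\sigma_{\mc{I}}}\Big)\Big)+o(1).
\]

\section{Conclusions}\label{secConc}

We reproved the CLT for Rayleigh product channels, together with its covariance and the capacity variance. Once the roots of the limiting cubic are located, the resolvent fluctuation has the exact form~\eqref{eqExact}. Its moments then obey one recursion, which supplies its own error bounds and turns into Wick's formula in the limit. The argument relies on the scalar cubic equation, and it does not cover the correlated channels of~\cite{ZYS,ZS}.

\appendices

\section{Proof of Proposition~\ref{propVar}}\label{appVar}

On $(-\infty,0)$ the function $m$ is negative and continuous, tends to $0$ at $-\infty$, and satisfies $p(m)=\rho zm>0$. It therefore stays in $(-\min(1,\rho,\tau),0)$. On this interval $\gamma p(t)+\rho t$ is increasing, so $m_0=m(z_0)$ is its only root there.

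Differentiating under the integral gives $\dd(\mu_{\mc{I}}/R)/\dd\log\gamma=-m_0$. Since $\gamma=-\rho m_0/p(m_0)$,
\[
\frac{\dd(\mu_{\mc{I}}/R)}{\dd m_0}=-1+\frac{m_0\,p'(m_0)}{p(m_0)}
=2-\frac1{1+m_0}-\frac{\rho}{\rho+m_0}-\frac{\tau}{\tau+m_0}.
\]
Both $\mu_{\mc{I}}$ and $m_0$ vanish as $\gamma\to0$, and integration yields~\eqref{eqMean}.

The domain $\Omega=(\Cx\cup\{\infty\})\setminus J$ is simply connected. On $\Omega^2$ the function $\Delta(m(z),m(w))$ has no zero, and it equals $1$ when either variable is $\infty$. Hence $\Lambda(z,w)=-\log\Delta(m(z),m(w))$ has an analytic branch that vanishes when either variable is $\infty$. This branch is real for negative $z,w$. Integrate~\eqref{eqMuSigma} by parts in both variables, using $\varphi'(z)=1/(z-z_0)$. Then apply Cauchy's formula twice in the exterior of $\mc{C}$:
\[
\sigma_{\mc{I}}^2=\frac1{(2\pi\imath)^2}\oint_{\mc{C}}\oint_{\mc{C}}\frac{\Lambda(z,w)\,\dd z\,\dd w}{(z-z_0)(w-z_0)}
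=\Lambda(z_0,z_0)=-\log\Delta(m_0,m_0).
\]
This is~\eqref{eqVar}, and it is positive because $\nu+2m_0>0$.

Now let $\tau=1$, so that $\zeta=1/\rho$. With $m_0=\omega/(1-\omega)$, the equation for $m_0$ becomes
\[
\omega(1-\omega)+\gamma(1+\zeta m_0)=0 .
\]
The left side increases with $\omega\le0$, and multiplying it by $1-\omega$ gives the stated cubic. Finally, $\Delta(m_0,m_0)=1-m_0^2-2\zeta m_0^2(1+m_0)$, so
\[
(1-\omega)^2\Delta(m_0,m_0)=1-2\omega(1+\zeta m_0)=1+\frac{2\omega^2(1-\omega)}{\gamma}.
\]
This is~\eqref{eqVarEq}.\hfill$\square$

\section{Proofs of Proposition~\ref{propCLT} and Corollary~\ref{corLSS}}\label{appCLT}

\emph{Smooth test functions.} Let $f$ be smooth, possibly complex valued, and supported in a fixed bounded interval. Let $\theta$ be a smooth compactly supported function equal to $1$ near $0$. With $k$ from~\eqref{eqBounds}, set
\[
\tilde f(x+\imath y)=\theta(y)\sum_{j=0}^kf^{(j)}(x)\frac{(\imath y)^j}{j!}.
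\]
Under $\bar\partial=(\partial_x+\imath\partial_y)/2$ the sum telescopes, so $|\bar\partial\tilde f|\le C\|f\|_{C^{k+1}}|y|^k$. The Cauchy--Pompeiu formula $f(\lambda)=-\pi^{-1}\int_{\Cx}\bar\partial\tilde f(z)(z-\lambda)^{-1}\dd x\,\dd y$ gives the Helffer--Sj\"ostrand representation
\[
L_R(f)=-\frac1\pi\int_{\Cx}\bar\partial\tilde f(z)\,G_R(z)\,\dd x\,\dd y .
\]
By~\eqref{eqBounds} and Minkowski's inequality,
\begin{equation}\label{eqSmooth}
|\E L_R(f)|\le \frac CR\|f\|_{C^{k+1}},\qquad \|L_R(f)\|_n\le C\|f\|_{C^{k+1}} .
\end{equation}

\emph{Outliers.} Given a neighborhood of $\SQ$, choose a smooth $0\le\chi_0\le1$ that is compactly supported in it and equals $1$ on $\SQ$. The number of eigenvalues outside the neighborhood is at most $R-\Tr\chi_0(\Q)=-L_R(\chi_0)$. By~\eqref{eqSmooth} its mean is $O(1/R)$, and Markov's inequality proves the first assertion.

\emph{Tightness and the limit.} After enlarging $\mc{Z}$, we may assume that it is a finite union of closed discs. Choose a bounded open $U\supset\mc{Z}$ whose closure misses $\SQ$. Choose a smooth $\chi$ on $\Rl$, equal to $1$ near $\SQ$, whose compact support misses $\overline U$. The function
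\[
\widehat G_R(z)=L_R\Big(\frac{\chi(\cdot)}{z-\cdot}\Big)
\]
is analytic on $U$, and it coincides with $G_R$ there with probability $1-O(1/R)$. By~\eqref{eqSmooth}, $\E\int_U|\widehat G_R|^2\,\dd x\,\dd y\le C$. By the mean value property and Montel's theorem, an $L^2(U)$-bounded set of analytic functions is precompact in $C(\mc{Z})$. Markov's inequality then shows that $\widehat G_R$, and hence $G_R$, is tight.

Every subsequential limit is a continuous process. Proposition~\ref{propOff} determines its law on the dense subset $\mc{Z}\setminus\Rl$, so the limit is unique. Limits of Gaussian vectors are Gaussian, and~\eqref{eqKernel} is continuous. The process is therefore Gaussian on all of $\mc{Z}$, with the stated covariance. This proves Proposition~\ref{propCLT}.

\emph{Linear statistics.} Let $f$ be as in Corollary~\ref{corLSS}. With probability tending to one, the cycle $\mc{C}$ surrounds all eigenvalues, and then
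\[
L_R(f)=\frac1{2\pi\imath}\oint_{\mc{C}}f(z)\,G_R(z)\,\dd z .
\]
The right side is a continuous linear functional on $C(\mc{C})$, so Proposition~\ref{propCLT} gives the Gaussian limit and its variance.

For the moments, write $f=f_1+f_2$ on $[0,\infty)$, where $f_1$ is smooth and compactly supported on $\Rl$ and $f_2$ vanishes on $[0,t_0^4]$. Then $L_R(f_1)$ is bounded in every $L^n$ by~\eqref{eqSmooth}. Also $|L_R(f_2)|\le CRN^{d}\,\mb{1}\{N>t_0\}$ for some $d$, which tends to zero in every $L^n$ by~\eqref{eqNorm}. All powers of $L_R(f)$ are thus uniformly integrable, and the moments converge.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{Gesbert} D. Gesbert, H. B\"olcskei, D. A. Gore, and A. J. Paulraj, ``Outdoor MIMO wireless channels: models and performance prediction,'' \emph{IEEE Trans. Commun.}, vol.~50, 2002.

\bibitem{Muller} R. R. M\"uller, ``A random matrix model of communication via antenna arrays,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, 2002.

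\bibitem{Silverstein} J. W. Silverstein, ``Strong convergence of the empirical distribution of eigenvalues of large dimensional random matrices,'' \emph{J. Multivariate Anal.}, vol.~55, 1995.

\bibitem{Hoydis} J. Hoydis, R. Couillet, and M. Debbah, ``Asymptotic analysis of double-scattering channels,'' arXiv:1105.1943.

\bibitem{Zheng} Z. Zheng, L. Wei, R. Speicher, R. M\"uller, J. H\"am\"al\"ainen, and J. Corander, ``Outage capacity of Rayleigh product channels: a free probability approach,'' arXiv:1502.05516 (whose numbering we follow). Published as ``Asymptotic analysis of Rayleigh product channels: a free probability approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~3, pp.~1731--1745, 2017.

\bibitem{Bai} Z. D. Bai and J. W. Silverstein, ``CLT for linear spectral statistics of large-dimensional sample covariance matrices,'' \emph{Ann. Probab.}, vol.~32, pp.~553--605, 2004.

\bibitem{CMSS} B. Collins, J. A. Mingo, P. \'Sniady, and R. Speicher, ``Second order freeness and fluctuations of random matrices III. Higher order freeness and free cumulants,'' \emph{Doc. Math.}, vol.~12, 2007.

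\bibitem{ZYS} X. Zhang, X. Yu, and S. H. Song, ``Outage probability and finite-SNR DMT analysis for IRS-aided MIMO systems: how large IRSs need to be?'' arXiv:2111.15123.

\bibitem{ZS} X. Zhang and S. Song, ``Asymptotic mutual information analysis for double-scattering MIMO channels: a new approach by Gaussian tools,'' arXiv:2207.12709.

\bibitem{GNT} F. G\"otze, A. Naumov, and A. Tikhomirov, ``Distribution of linear statistics of singular values of the product of random matrices,'' arXiv:1412.3314.

\bibitem{BD} J. Breuer and M. Duits, ``Central limit theorems for biorthogonal ensembles and asymptotics of recurrence coefficients,'' \emph{J. Amer. Math. Soc.}, vol.~30, 2017.

\bibitem{Lambert} G. Lambert, ``Limit theorems for biorthogonal ensembles and related combinatorial identities,'' arXiv:1511.06121.

\bibitem{GS} V. Gorin and Y. Sun, ``Gaussian fluctuations for products of random matrices,'' arXiv:1812.06532.

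\bibitem{DF} S. Dartois and P. J. Forrester, ``Schwinger--Dyson and loop equations for a product of square Ginibre random matrices,'' arXiv:1906.04390.

\bibitem{GT} F. G\"otze and A. Tikhomirov, ``On the rate of convergence to the semi-circular law,'' arXiv:1109.0611.

\bibitem{KKP} A. M. Khorunzhy, B. A. Khoruzhenko, and L. A. Pastur, ``Asymptotic properties of large random matrices with independent entries,'' \emph{J. Math. Phys.}, vol.~37, 1996.

\bibitem{HK} Y. He and A. Knowles, ``Mesoscopic eigenvalue statistics of Wigner matrices,'' arXiv:1603.01499.

\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen, ``A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group,'' \emph{Ann. of Math.}, vol.~162, 2005.

\bibitem{HS} B. Helffer and J. Sj\"ostrand, ``\'Equation de Schr\"odinger avec champ magn\'etique et \'equation de Harper,'' in \emph{Schr\"odinger Operators}, Lecture Notes in Physics, vol.~345. Springer, 1989.

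\bibitem{Vershynin} R. Vershynin, \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
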